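\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{The Stash Overflow Probability of Path ORAM:\\ Four Blocks per Bucket Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the size of the stash of Path ORAM with $N$ blocks, $2^L$ leaves and buckets of capacity $Z$. The known tail bound for $S$ requires $Z\ge5$ and $N\le 2^L$, whereas the parameters recommended on the basis of simulations are $Z=4$ and $N\le 2^{L+1}$. We prove that the recommended parameters work: $\PP(S>R)\le 0.15\cdot 1.49^{-R}$ for every access pattern. For $Z\le3$ we prove that a sequential scan gives $\EE S\ge cN$, whatever the height of the tree. For every $Z\ge4$ we find the best exponential decay rate that holds uniformly in $N$. Read backwards in time, the bucket loads form a Markov modulated random walk. Superharmonic and subharmonic functions of this walk compare it with a limit model in which the loads are independent and geometric. The stash of the limit model is computed exactly, as a superposition of exponentials defined by conjugate points on a characteristic curve.

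\medskip
\noindent\textbf{Keywords:} oblivious RAM, overflow probabilities, Markov modulation, superharmonic functions, characteristic curve, parking on trees
\end{abstract}

\section{Introduction and Definitions}

An oblivious RAM (ORAM) lets a client keep data on a server without revealing which items it accesses \cite{GO}. Path ORAM \cite{PathORAM} is the standard practical construction. It stores data blocks in a binary tree of buckets, and blocks that do not fit remain in a client buffer called the stash. A stash of fixed size can overflow, and the protocol is usable only if this event is very rare. The communication cost of an access is proportional to the bucket capacity $Z$. This paper determines the smallest $Z$ for which overflow is rare.

Let $\mathcal T$ be the complete binary tree with root $o$ and $2^L$ leaves, and let $|v|$ be the depth of a node $v$. Each node is a bucket holding at most $Z$ blocks. There are $N$ addresses, and each carries a leaf as its \emph{label}. Initially the labels are independent and uniform, and the tree and the stash are empty. An access to address $a$ has three steps.
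\begin{enumerate}
\item Let $y$ be the label of $a$. Give $a$ a new, independent, uniform label.
\item Move all blocks on the path from $o$ to $y$ into the stash. If block $a$ does not exist yet, create it there.
\item Visit the nodes $v$ of this path from the leaf up. Move into $v$ as many stash blocks as possible, at most $Z$, among those whose label is in the subtree of $v$. Ties are broken arbitrarily.
\end{enumerate}
Let $y_1,y_2,\dots$ be the leaves read by successive accesses. An \emph{access pattern} chooses the $t$th address as a function of $y_1,\dots,y_{t-1}$ and of independent randomness; fixed sequences are a special case. Fix $n\ge1$ and let $S$ be the number of blocks in the stash after $n$ accesses. A \emph{scan} is a fixed sequence whose last $N$ addresses are distinct. The quantity of interest is the overflow probability $\PP(S>R)$, for integers $R\ge0$.

Stefanov et al.\ \cite{PathORAM} prove
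\begin{equation}\label{e:known}
\PP(S>R)\le14\,(0.6002)^R\qquad\text{for } Z=5,\quad L=\lceil\log_2N\rceil .
\end{equation}
Their simulations indicate that $Z=4$ and $L=\lceil\log_2N\rceil-1$ already suffice, and $Z=4$ has become the usual choice. To our knowledge, it has remained open whether this choice admits a tail bound independent of $N$. Proofs for smaller buckets concern protocols with other eviction rules \cite{Ring,Circuit}.

Our approach has parallels with the work of Ba\c{s}o\u{g}lu Kabran and Sezer \cite{KS} on buffer overflow in two Markov modulated tandem queues. They replace the system by a limit process with fewer constraints. They control the replacement with super- and subharmonic functions built from terms of the form (exponential in the position)$\times$(function of the modulating state). They then compute the limit probability by superposing exponentials attached to conjugate points of a characteristic surface. These three steps have analogues for the tree of buckets. Section \ref{s:comparison} discusses the relation to earlier work in more detail.

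\subsection{Summary of analysis and main results}

In the limit model every node of an infinite binary tree receives an independent copy of the load $G$, where
\[
\PP(G=k)=2^{-k-1},\qquad k\ge0 .
\]
A node keeps up to $Z$ blocks and passes the rest to its parent. The overflow $W_h$ from the top $h$ levels therefore satisfies
\begin{equation}\label{e:iter}
W_0=0,\qquad W_{h+1}\overset{d}{=}(G+W_h+W_h'-Z)_+ ,
\end{equation}
where $W_h'$ is a copy of $W_h$ and the summands are independent. The limit of \eqref{e:iter} is governed by the following function. For $1<r\le2$ define $a_k(r)$ and $\chi_Z(r)$ by
\begin{equation}\label{e:chi}
\sqrt{\frac{1-2\zeta}{1-r\zeta}}=1-\sum_{k\ge1}a_k(r)\zeta^k,\qquad
\chi_Z(r)\doteq\sqrt{r-1}\,\Big(\sum_{k=1}^Za_k(r)-1\Big).
\end{equation}
For $Z\ge4$, let $r_Z$ be the largest root of $\chi_Z(r)=1$ in $(1,2)$. We will see that it exists and exceeds $1.49$.

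\begin{theorem*}[Theorem \ref{t:main}]
If $Z\ge4$ and $N\le2^{L+1}$, then for every access pattern and all $n$ and $R$,
\[
\PP(S>R)\le0.15\,r_Z^{-R}\le0.15\cdot1.49^{-R}.
\]
No larger number can replace $r_Z$ in a bound that is uniform in $N$. If $Z\le3$, a scan gives $\EE S\ge cN$ for all large $N$ and every $L$.
\end{theorem*}

Section \ref{s:harmonic} expresses $S$ through a Markov modulated walk and constructs the super- and subharmonic functions. Section \ref{s:limit} computes the limit law of $W_h$. Sections \ref{s:upper} and \ref{s:lower} give the upper and lower bounds, and Section \ref{s:completion} combines them. Section \ref{s:numeric} gives numerical values. Appendix \ref{s:appendix} proves two elementary lemmas.

\section{Super- and subharmonic functions of the loads}\label{s:harmonic}

\subsection{The modulating chain}

Put $Y_i\doteq y_{n+1-i}$ for $i\le n$, and let $Y_i$, $i>n$, be further independent uniform leaves. Let $M_i$ be the union of the paths from $o$ to $Y_1,\dots,Y_i$. A block has \emph{age} $i$ if it was last accessed at time $n+1-i$; there is at most one block of each age. The \emph{target} of a block of age $i$ is the deepest node of $M_i$ on the path to its label. This is where the block would be if the buckets were unbounded. Let $X(v)$ be the number of blocks with target $v$. The vector $X$ does not depend on $Z$.

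For $x\in\mathbb Z_+^{\mathcal T}$ and $T\subset\mathcal T$ write $x(T)=\sum_{v\in T}x(v)$, and set
\begin{equation}\label{e:w}
w_v(x)\doteq\max_T\big(x(T)-Z|T|\big),
\end{equation}
where $T$ ranges over the empty set and the connected sets with top node $v$. If $v',v''$ are the children of $v$, then
\begin{equation}\label{e:rec}
w_v(x)=\big(x(v)+w_{v'}(x)+w_{v''}(x)-Z\big)_+ .
\end{equation}
At a leaf, $w_v(x)=(x(v)-Z)_+$. The following lemma is due to \cite{PathORAM}; a short proof is in the appendix.

\begin{lemma}\label{l:stash}
$S=w_o(X)$.
\end{lemma}

Let $\mathcal G$ be the $\sigma$-algebra generated by $y_1,\dots,y_n$ and the randomness of the access pattern. Each access reveals one label and replaces it by a fresh one. By induction on $n$, the leaves $y_1,\dots,y_n$ are independent and uniform, and given $\mathcal G$ the current labels are independent and uniform. In particular $M$ is a Markov chain.

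Call an internal node \emph{active} in a state $m$ of $M$ if exactly one of its children is in $m$, and \emph{closed} if both are. Put $p_v\doteq2^{-|v|-1}$. The path to a uniform leaf either stays in $m$ or leaves it at a unique active node, and it leaves at the active node $v$ with probability $p_v$. This gives the two facts on which the analysis rests.
\begin{itemize}
\item[(F1)] No node is closed in $M_1$. From $M_i$ to $M_{i+1}$, each active node $v$ becomes closed with probability $p_v$. These events are disjoint, and no other node becomes closed.
\item[(F2)] Given $\mathcal G$, the targets of different blocks are independent. The target of a block of age $i$ is the active node $v$ of $M_i$ with probability $p_v$, and is a given leaf of $M_i$ with probability $2^{-L}$. There are no other possibilities.
\end{itemize}

\subsection{Superharmonic functions}

Let $e_v$ be the unit vectors of $\mathbb R^{\mathcal T}$. Define a walk $\xi$, modulated by $M$, by
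\[
\xi_1\doteq N2^{-L}\sum_{v\text{ leaf}}e_v,\qquad
\xi_{i+1}\doteq\xi_i+p(M_i),\qquad
p(m)\doteq\sum_{v\text{ active in }m}p_ve_v .
\]
By (F2),
\begin{equation}\label{e:mean}
\EE[X(v)\mid\mathcal G]\le\xi_{n+1}(v),\qquad v\in\mathcal T .
\end{equation}

Let $O(m)$ be the set of internal nodes that are not closed in $m$. The basic functions are
\[
(\xi,m)\mapsto e^{\alpha\cdot\xi}\,d(m),\qquad d(m)=\prod_{v\in O(m)}(1-\alpha_v)^{-1},\qquad \alpha_v<1 .
\]
By (F1), one step multiplies the expectation of such a function by $e^{\alpha\cdot p(m)}(1-\alpha\cdot p(m))\le1$, so it is superharmonic. Multiplication by $d(m)$ has the same effect as adding an independent exponential variable to each coordinate in $O(m)$ and averaging. In this form the construction extends to the functions we need.

Write $D_vf(x)=f(x+e_v)-f(x)$. Let $\mathcal C$ be the class of functions $f:\mathbb Z_+^{\mathcal T}\to\mathbb R_+$ such that
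\[
0\le D_vf\le1,\qquad D_uD_vf\ge0\qquad\text{for all }u,v,\text{ including }u=v .
\]

\begin{lemma}\label{l:class}
$(w_o-R)_+\in\mathcal C$ for every $R\ge0$.
\end{lemma}
\begin{proof}
The bounds on first differences follow from \eqref{e:w}. Suppose $f$ has nonnegative first and second differences, and $g$ is nondecreasing and convex. Put $a=f(x)$, $b=f(x+e_u)$ and $c=f(x+e_v)$. Then $b,c\ge a$, and
\[
g\big(f(x+e_u+e_v)\big)\ge g(b+c-a)\ge g(b)+g(c)-g(a).
\]
So $g\circ f$ also has nonnegative first and second differences. Sums preserve this property too. Now apply \eqref{e:rec} from the leaves up.
\end{proof}

For $f\in\mathcal C$ and $\xi\in\mathbb R_+^{\mathcal T}$, let $F(\xi)\doteq\EE f(\Pi_\xi)$, where $\Pi_\xi$ has independent Poisson coordinates with means $\xi(v)$. Then
\begin{equation}\label{e:F}
\partial_vF(\xi)=\EE D_vf(\Pi_\xi)\in[0,1],\qquad
\partial_u\partial_vF(\xi)=\EE D_uD_vf(\Pi_\xi)\ge0 .
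\end{equation}
With independent exponential variables $\mathcal E_v$ of mean $1$, define
\[
H(\xi,m)\doteq\EE F\Big(\xi+\sum_{v\in O(m)}\mathcal E_ve_v\Big).
\]

\begin{proposition}\label{p:super}
$H$ is $(\xi,M)$-superharmonic, and $H(\xi,m)\ge F(\xi)$.
\end{proposition}
\begin{proof}
The inequality $H\ge F$ holds because $F$ is nondecreasing. For a Lipschitz function $g$, integration by parts gives $g(0)=\EE g(\mathcal E_v)-\EE g'(\mathcal E_v)$. Hence deleting $v$ from $O(m)$ changes $H$ into $H-\partial_vH$. Put $\xi'=\xi+p(m)$ and $\gamma(t)=H(\xi+tp(m),m)$. By (F1),
\[
\EE\big[H(\xi_{i+1},M_{i+1})\mid \xi_i=\xi,\ M_i=m\big]
=H(\xi',m)-\sum_{v\text{ active}}p_v\,\partial_vH(\xi',m)=\gamma(1)-\gamma'(1).
\]
Since $p(m)\ge0$, \eqref{e:F} shows that $\gamma$ is convex. Therefore $\gamma(1)-\gamma'(1)\le\gamma(0)=H(\xi,m)$.
\end{proof}

\subsection{Subharmonic functions}

After a scan there is exactly one block of each age $1,\dots,N$. Let $X_i(v)$ count the blocks of age less than $i$ with target $v$, so that $X_1=0$ and $X_{N+1}=X$. Then $(X_i,M_i)$ is a Markov modulated walk. Given its past, the target of the block of age $i$ and the transition from $M_i$ to $M_{i+1}$ are independent, with the laws in (F2) and (F1).

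\begin{proposition}\label{p:sub}
Let $A$ be a set of internal nodes in the subtree of a node of depth $d\ge1$, and let $k\in\mathbb Z_+^A$. Put $\theta=(1-2^{-d})/2$. After a scan,
\[
\PP\big(X(v)=k_v\text{ for all }v\in A\big)\ge\prod_{v\in A}\theta^{k_v+1}-2\sum_{v\in A}e^{-Np_v}.
\]
\end{proposition}
\begin{proof}
We claim that
\[
U(x,m)\doteq\prod_{v\in A\cap O(m)}\theta^{k_v+1-x(v)}1_{\{x(v)\le k_v\}}\prod_{v\in A\setminus O(m)}1_{\{x(v)=k_v\}}
\]
is subharmonic. It suffices to consider states with $U(x,m)>0$. Let $\bar p$ be the sum of $p_v$ over the active nodes of $A$. It is the probability that a uniform path leaves $m$ at a node of $A$, so $\bar p\le2^{-d}$.

With probability $(1-\bar p)^2$, the next block misses $A$ and no node of $A$ closes; then $U$ is unchanged. For each active $v\in A$ consider one further event:
\begin{itemize}
\item if $x(v)<k_v$, the block has target $v$ and no node of $A$ closes;
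\item if $x(v)=k_v$, the node $v$ closes and the block misses $A$.
\end{itemize}
This event has probability $p_v(1-\bar p)$ and multiplies $U$ by $1/\theta$. All these events are disjoint. So one step multiplies the expectation of $U$ by at least
\[
(1-\bar p)^2+\bar p(1-\bar p)/\theta\ge(1-\bar p)^2+2\bar p\ge1 .
\]
It follows that $\EE U(X,M_{N+1})\ge\prod_{v\in A}\theta^{k_v+1}$.

Now $U\le1$, and when all nodes of $A$ are closed, $U$ is the indicator of the event in the statement. A node $v$ is not closed in $M_{N+1}$ with probability at most $2(1-p_v)^N\le2e^{-Np_v}$.
\end{proof}

\section{Computation of the limit law}\label{s:limit}

In this section $Z\ge4$. We solve
\begin{equation}\label{e:fixed}
W\overset{d}{=}(G+W+W'-Z)_+ .
\end{equation}
Put $K(s)\doteq(2-s)s^Z$. If $W$ has generating function $\phi$, then $\EE s^{G+W+W'-Z}=\phi(s)^2/K(s)$ for $0<|s|\le1$. Hence \eqref{e:fixed} holds provided $\phi^2/K$ and $\phi$ have the same coefficient of $s^k$ for every $k\ge1$. This is the case if
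\begin{equation}\label{e:curve}
\phi^2-K(s)\phi=(2-s)Q(s)
\end{equation}
for some polynomial $Q$ of degree at most $Z$.

We call \eqref{e:curve} the characteristic curve. Above each $s$ it has two conjugate points, whose $\phi$-coordinates add up to $K(s)$. We look for a curve on which these points are complex conjugates for $s$ in an interval $[r,2]$. Their difference will be the weight of the exponential $k\mapsto s^{-k-1}$ in the law of $W$.

\subsection{Identification of the point $r_Z$}

Since $(1-2\zeta)/(1-r\zeta)=1-(2-r)\zeta/(1-r\zeta)$, the coefficients $a_k(r)$ in \eqref{e:chi} are positive for $1<r<2$ and vanish at $r=2$. Define
\begin{equation}\label{e:q}
q_r(s)\doteq s^Z-\sum_{k=1}^Za_k(r)s^{Z-k}=[\zeta^Z]\,\frac{\sqrt{1-2\zeta}}{(1-s\zeta)\sqrt{1-r\zeta}},
\end{equation}
where $[\zeta^Z]$ extracts a coefficient. Then $\chi_Z(r)=-\sqrt{r-1}\,q_r(1)$. The identity
\[
\frac{\partial}{\partial r}\sqrt{\frac{r-1}{1-r\zeta}}=\frac{1-\zeta}{2\sqrt{r-1}\,(1-r\zeta)^{3/2}}
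\]
and \eqref{e:q} give
\begin{equation}\label{e:chiprime}
\chi_Z'(r)=-\frac{q_r(r)}{2\sqrt{r-1}} .
\end{equation}
The next lemma is a direct calculation, given in the appendix.

\begin{lemma}\label{l:numbers}
Let $Z=4$. Then $\chi_4(1.49)>1$, $\chi_4<1$ on $[1.5,2]$, and $q_r'(1)\ge1.72$ for $r\in[1.49,1.5]$.
\end{lemma}

\begin{proposition}\label{p:root}
For $Z\ge4$ the root $r=r_Z$ exists and exceeds $1.49$, and $q_r>0$ on $(r,2]$. Moreover $r_4<1.5$.
\end{proposition}
\begin{proof}
We have $\chi_Z(2)=-1$ and $\chi_Z(1.49)\ge\chi_4(1.49)>1$. So the largest root exists and exceeds $1.49$, and Lemma \ref{l:numbers} gives $r_4<1.5$. To the right of $r$ we have $\chi_Z<1$. Hence $\chi_Z'(r)\le0$, and $q_r(r)\ge0$ by \eqref{e:chiprime}. Finally, $s^{-Z}q_r(s)$ is strictly increasing for $s>0$.
\end{proof}

\subsection{Superposition over conjugate points}

From now on $r=r_Z$ and $q=q_r$. Set
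\[
\omega(t)\doteq\frac{1}{2\pi}\,q(t)\sqrt{(t-r)(2-t)},\qquad r\le t\le2 .
\]
By Proposition \ref{p:root}, $\omega>0$ on $(r,2)$.

\begin{proposition}\label{p:law}
Equation \eqref{e:fixed} has a solution $W$ with
\begin{equation}\label{e:law}
\PP(W=k)=\int_r^2t^{-k-1}\omega(t)\,dt,\qquad k\ge1 .
\end{equation}
The variables $W_h$ of \eqref{e:iter} increase stochastically to $W$.
\end{proposition}
\begin{proof}
Let $\sigma(s)=\sqrt{(s-2)(s-r)}$ be the branch that is analytic off $[r,2]$ and satisfies $\sigma(s)\sim s$ at infinity. It is negative for real $s<r$. Define
\[
\phi\doteq\tfrac12(K+\sigma q).
\]
Taking $\zeta=1/s$ in \eqref{e:chi} gives
\[
q(s)=-\frac{K(s)}{\sigma(s)}+\frac{a_{Z+1}(r)}{s}+O(s^{-2}),\qquad s\to\infty .
\]
Hence $\phi(\infty)=a_{Z+1}(r)/2$. The limits of $\phi$ from above and below the cut are the conjugate points $K(t)/2\pm i\pi\omega(t)$. Cauchy's formula now gives
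\[
\phi(s)=\frac{a_{Z+1}(r)}{2}+\int_r^2\frac{\omega(t)}{t-s}\,dt .
\]
So the Taylor coefficients of $\phi$ at $0$ are nonnegative, and for $k\ge1$ they equal the right side of \eqref{e:law}. Also $\phi(1)=(1+\chi_Z(r))/2=1$. Thus $\phi$ is the generating function of a random variable $W$.

The function $\phi^2-K\phi=(\sigma^2q^2-K^2)/4$ is a polynomial that vanishes at $s=2$. Its degree is at most $Z+1$, because $\phi$ is bounded at infinity. This proves \eqref{e:curve}, and hence \eqref{e:fixed}.

The recursion \eqref{e:iter} is monotone and starts from $0$. So $W_h$ increases stochastically to a solution $W_*$ of \eqref{e:fixed} that is dominated by $W$. Put $b=\EE r^W=\phi(r)=K(r)/2$ and $b_*=\EE r^{W_*}\le b$. We have $r^{j_+}=r^j+(1-r^j)_+$, and the last term is nonincreasing in $j$. Applying this to \eqref{e:fixed} for $W$ and for $W_*$ gives
\[
b-b_*\le\frac{b^2-b_*^2}{K(r)}=(b-b_*)\,\frac{b+b_*}{2b} .
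\]
This forces $b_*=b$. Since $j\mapsto r^j$ is strictly increasing, $W_*$ and $W$ have the same law.
\end{proof}

\begin{proposition}\label{p:tail}
$\EE(W-R)_+\le0.15\,r^{-R}$ for all $R\ge0$, and $\PP(W\ge k)^{1/k}\to1/r$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Summing \eqref{e:law} gives, for $k\ge1$ and $R\ge0$,
\[
\PP(W\ge k)=\int_r^2\frac{t^{-k}\omega(t)}{t-1}\,dt,\qquad
\EE(W-R)_+=\int_r^2\frac{t^{-R}\omega(t)}{(t-1)^2}\,dt\le r^{-R}\,\EE W .
\]
The limit follows because $\omega>0$ on $(r,2)$.

It remains to show $\EE W\le0.15$. Each $W_h$ decreases stochastically with $Z$, so we may take $Z=4$. Differentiate $2\phi=K+\sigma q$ at $s=1$, where $\sigma=-\sqrt{r-1}$ and $\sigma q=1$. Using $1.49<r<1.5$ and Lemma \ref{l:numbers},
\[
2\,\EE W=3-\frac12-\frac1{2(r-1)}-\sqrt{r-1}\,q'(1)\le1.5-0.7\cdot1.72<0.3 .\qedhere
\]
\end{proof}

\section{Upper bound for $\PP(S>R)$}\label{s:upper}

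Let $\bar X$ have independent coordinates, distributed as $G$ at the internal nodes and Poisson with mean $N2^{-L}$ at the leaves.

\begin{proposition}\label{p:compare}
For every access pattern and every $f\in\mathcal C$, $\EE f(X)\le\EE f(\bar X)$.
\end{proposition}
\begin{proof}
Condition on $\mathcal G$. By (F2), $X$ is a sum of independent random unit vectors. Since second differences of $f$ are nonnegative,
\[
f(x+e_{v_1}+\dots+e_{v_j})-f(x)\ge\sum_{l=1}^jD_{v_l}f(x).
\]
So replacing one summand by a Poisson$(1)$ number of independent copies of it does not decrease the expectation of $f$. After all summands have been replaced, the coordinates are independent Poisson variables with means $\EE[X(v)\mid\mathcal G]$. By \eqref{e:mean} and Proposition \ref{p:super},
\[
\EE f(X)\le\EE F(\xi_{n+1})\le\EE H(\xi_{n+1},M_{n+1})\le\EE H(\xi_1,M_1).
\]
No node is closed in $M_1$, and a Poisson variable with random mean $\mathcal E_v$ has the law of $G$. Hence $H(\xi_1,M_1)=\EE f(\bar X)$.
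\end{proof}

For nonnegative integer random variables, write $V\preceq V'$ if $\EE(V-k)_+\le\EE(V'-k)_+$ for all integers $k\ge0$. The inequality then holds for negative $k$ as well. Consequently $\preceq$ is preserved by sums of independent variables and by the map $j\mapsto(j-Z)_+$. The next lemma takes care of the leaves.

\begin{lemma}\label{l:leaves}
If $Z\ge4$ and $\Pi$ is Poisson with mean at most $2$, then $(\Pi-Z)_+\preceq W$.
\end{lemma}
\begin{proof}
We may assume that the mean is $2$. We must show $\EE(\Pi-j)_+\le\EE(W+Z-j)_+$ for $j\ge Z$. By \eqref{e:fixed}, $W$ stochastically dominates $(G-Z)_+$. So the right side is at least $\EE(G-j)_+=2^{-j}$.

For $k\ge7$ we have $e^{-2}2^k/k!\le2^{-k-1}$, which settles $j\ge6$. For $j=5$,
\[
\EE(\Pi-5)_+=\tfrac{67}{3}e^{-2}-3<0.023<2^{-5}.
\]

There remains $j=Z=4$, where $\EE(\Pi-4)_+=\frac{46}{3}e^{-2}-2<0.076$. The function $\psi(k)=\EE(G+k-4)_+$ is increasing and convex, and $\psi(k)=2^{k-4}$ for $0\le k\le5$. Using \eqref{e:fixed}, convexity, and the domination of $(G-4)_+$ by $W$,
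\begin{align*}
\EE W=\EE\psi(W+W')&\ge\psi(0)+2\,\EE[\psi(W)-\psi(0)]\\
&\ge\frac1{16}+2\sum_{k=1}^52^{-k-5}\,\frac{2^k-1}{16}>\frac5{64}>0.076 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:upper}
If $Z\ge4$ and $N\le2^{L+1}$, then $S\preceq W$ for every access pattern.
\end{proposition}
\begin{proof}
By Lemma \ref{l:leaves}, $w_v(\bar X)\preceq W$ at every leaf. For $x=\bar X$ the three random summands in \eqref{e:rec} are independent. So \eqref{e:fixed} and induction give $w_o(\bar X)\preceq W$. Lemmas \ref{l:stash} and \ref{l:class} and Proposition \ref{p:compare} give $S\preceq w_o(\bar X)$.
\end{proof}

\section{Lower bounds for the stash}\label{s:lower}

In this section the access pattern is a scan.

\subsection{$Z\ge4$}

\begin{proposition}\label{p:sharp}
Let $L=L(N)$ tend to infinity with $N$. Then
\[
\liminf_{R\to\infty}\frac1R\log\liminf_{N\to\infty}\PP(S>R)\ge-\log r_Z .
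\]
\end{proposition}
\begin{proof}
Fix positive integers $k,h,b,d$. For a load vector $x$, a \emph{trial} at a node $u$ inspects the levels of the subtree of $u$ one at a time, for at most $h$ levels. It stops as soon as the inspected levels contain a connected set $T$ with top node $u$ and $x(T)-Z|T|\ge k$. The trial succeeds if such a $T$ is found and all inspected loads are at most $b$.

In that case $T$ has a node on the last inspected level, since otherwise the trial would have stopped earlier. Choose $T$ and this node by a fixed rule, and start the next trial at its left child. No node of the subtree of that child has been inspected. The first trial starts at a fixed node of depth $d$.

Let $\Gamma_J$ be the set of load vectors for which the first $J$ trials succeed. Joining the $J$ sets $T$ to the root uses $d$ further nodes, so
\begin{equation}\label{e:chain}
w_o(x)\ge Jk-Zd,\qquad x\in\Gamma_J .
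\end{equation}
For independent loads with the law of $G$, the set $\Gamma_J$ has probability $\eta^J$, where $\eta$ is the success probability of one trial. By Proposition \ref{p:law}, $\eta\to\PP(W\ge k)$ as $h,b\to\infty$.

Classifying the vectors in $\Gamma_J$ by their inspected loads writes $\Gamma_J$ as a finite disjoint union of sets $\{x:x(v)=k_v,\ v\in A\}$, each with $\sum_{v\in A}(k_v+1)\le J2^h(b+1)$. These sets do not depend on $N$, and their nodes are internal once $L$ is large. Proposition \ref{p:sub} gives
\[
\liminf_{N\to\infty}\PP(X\in\Gamma_J)\ge\Big(\eta\,(1-2^{-d})^{2^h(b+1)}\Big)^J .
\]
Take $J=\lceil(R+1+Zd)/k\rceil$. By \eqref{e:chain}, the left side of the proposition is at least
\[
\frac1k\log\Big(\eta\,(1-2^{-d})^{2^h(b+1)}\Big).
\]
Let $d\to\infty$, then $h,b\to\infty$, and then $k\to\infty$, and use Proposition \ref{p:tail}.
\end{proof}

\subsection{$Z\le3$}

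\begin{lemma}\label{l:diverge}
For $Z=3$, $\EE W_h\to\infty$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Fix $l\ge1$ and work in the limit model. Call a node $u'$ that lies $l$ levels below $u$ an offspring of $u$ if the $l$ loads on the path from $u$ to the parent of $u'$ add up to at least $3l+1$. Starting from the root, this defines a Galton--Watson process. Its mean is at least
\[
2^l\binom{4l}{l-1}2^{-4l-1}=(32/27)^{\,l+o(l)} .
\]
For large $l$ the process therefore survives with positive probability. On survival, the overflow from the top $jl$ levels is at least $j$, for every $j$.
\end{proof}

\begin{proposition}\label{p:linear}
There are $c>0$ and $N_0$ such that $\EE S\ge cN$ for $Z\le3$, $N\ge N_0$ and every $L$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:stash} it suffices to treat $Z=3$. By Lemma \ref{l:diverge} we can choose $h$ and $b$ such that, in the limit model,
\[
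\EE\big[W_h;\ \text{all loads in the top $h$ levels are at most }b\big]\ge5 .
\]
Let $j\ge3$ be a constant to be chosen, and put $d=\lfloor\log_2N\rfloor-h-j$. If $L<d+h$, the tree holds at most $3\cdot2^{d+h}\le N/2$ blocks, so $S\ge N/2$.

Suppose $L\ge d+h$, and let $|u|=d$. The nodes $v$ in the top $h$ levels of the subtree of $u$ are internal and satisfy $Np_v\ge2^j$. Apply Proposition \ref{p:sub} to each of the finitely many load vectors on these nodes that are bounded by $b$. As $j,d\to\infty$, the lower bounds converge to the corresponding probabilities in the limit model. So we can fix $j$, and then $N_0$, such that $\EE w_u(X)\ge4$ for $N\ge N_0$.

Take in \eqref{e:w} the union of all nodes of depth less than $d$ with optimal sets for the nodes of depth $d$. This gives
\[
\EE S\ge\sum_{|u|=d}\EE w_u(X)-3\cdot2^d\ge2^d\ge2^{-h-j-1}N .\qedhere
\]
\end{proof}

\section{Completion of the analysis}\label{s:completion}

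\begin{theorem}\label{t:main}
\begin{enumerate}
\item Let $Z\ge4$ and $N\le2^{L+1}$. For every access pattern, every $n$ and every integer $R\ge0$,
\[
\PP(S>R)\le0.15\,r_Z^{-R}\le0.15\cdot1.49^{-R}.
\]
\item Let $Z\ge4$, and let $L=L(N)$ satisfy $N\le2^{L+1}$. After a scan,
\[
\lim_{R\to\infty}\frac1R\log\liminf_{N\to\infty}\PP(S>R)=-\log r_Z .
\]
\item There are $c>0$ and $N_0$ such that, for $Z\le3$, $N\ge N_0$ and every $L$, a scan gives $\EE S\ge cN$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $S$ is an integer, $\PP(S>R)\le\EE(S-R)_+$. Propositions \ref{p:upper}, \ref{p:tail} and \ref{p:root} then give the first statement. The first statement and Proposition \ref{p:sharp} give the second. The third is Proposition \ref{p:linear}.
\end{proof}

\section{Numerical example}\label{s:numeric}

Solving $\chi_Z(r)=1$ gives $r_4\approx1.4987$ and $r_5\approx1.835$. For $Z=5$ the bound \eqref{e:known} thus improves to about $0.15\,(0.545)^R$, with a tree of half the size.

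For $Z=4$ and $L=\lceil\log_2N\rceil-1$, a stash of $135$ blocks has overflow probability below $2^{-80}$ per access. A stash of $218$ blocks gives $2^{-128}$. These sizes hold for every $N$. As usual, they exclude the space for the path being processed.

By the second statement of Theorem \ref{t:main}, a guarantee for $Z=4$ that is uniform in $N$ asymptotically needs $1/\log_2r_4\approx1.71$ stash blocks per bit of security. The stash sizes extrapolated from simulations in \cite{PathORAM} grow by about $1.2$ blocks per bit, so that extrapolation cannot hold for all $N$ and $R$. Our lower bound is asymptotic and does not decide whether it is adequate for a particular $N$.

\section{Comparison with earlier works}\label{s:comparison}

\paragraph{Stash analysis.}
The targets and the subtree formula of Lemma \ref{l:stash} come from \cite{PathORAM}. That work bounds the moment generating function of $X(T)$ for each fixed $T$ by comparison with independent variables. It then sums over the at most $4^j$ subtrees with $j$ nodes. In the limit model such a sum converges when $\max_sK(s)>4$. The maximum is about $4.29$ for $Z=5$ and about $2.62$ for $Z=4$. For $Z=4$ the expected number of overloaded subtrees of the limit model is infinite, so the union bound has to be avoided. Proposition \ref{p:compare} does this by applying the comparison to the maximum over all subtrees at once. Ring ORAM \cite{Ring} and Circuit ORAM \cite{Circuit} use union bounds of the same kind, and reach smaller buckets with deterministic eviction paths.

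\paragraph{Harmonic functions.}
From \cite{KS} we take the idea of seeking a superharmonic function of a Markov modulated walk. Both papers involve a limit process and exponentials multiplied by a vector indexed by the modulating state. There the modulating chain is irreducible and the vector is an eigenvector of a characteristic matrix. Here the chain is an increasing family of sets and the vector is an explicit product. The class $\mathcal C$ and the order $\preceq$ are standard: they correspond to the increasing directionally convex and increasing convex orders \cite{SS}.

\paragraph{Computation of the limit law.}
Equation \eqref{e:fixed} describes parking on the infinite binary tree with $Z$ spaces at each node. Aldous, Contat, Curien and H\'enard \cite{ACCH} locate the phase transition for one space per node and general arrivals. Unlike the equations in \cite{KS}, \eqref{e:fixed} is nonlinear. The form of its solution is the one familiar from the quadratic method \cite{Brown} and from one-cut solutions of matrix models \cite{BIPZ}. The identity \eqref{e:chiprime} supplies the positivity that makes this solution a probability law.

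\section{Conclusion}

Path ORAM has a stash bound independent of $N$ exactly when its buckets hold at least four blocks, and the best uniform decay rate is $\log r_Z$. The integral in the proof of Proposition \ref{p:tail} gives the slightly stronger upper bound $O(R^{-3/2}r_Z^{-R})$; we have not proved a lower bound with the same polynomial factor. Two further questions are the largest admissible ratio $N/2^L$ for each $Z$, and the exact thresholds for protocols with deterministic eviction paths.

\appendix
\section{Proofs of two lemmas}\label{s:appendix}

\begin{proof}[Proof of Lemma \ref{l:stash}]
Regard the stash as a node above the root. At any time, define the target of a block using the paths read at or after its last access. A block is only ever placed in a node that lies both on the path just read and on the path to its label. So it is always at or above its target.

We claim that every node strictly below a block, on the path to its target and including the target, is full. Suppose this holds before an access that reads the path $P$. Buckets off $P$ do not change. A block stored off $P$ keeps its position and its target, so the claim persists for it.

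Any other block is in the stash after step 2 of the access. Let $v$ be a node strictly below its final position, on the path to its target. If $v\in P$, the block was eligible for $v$ and was not placed there, so $v$ is full. If $v\notin P$, the target is off $P$. Then the block is not the accessed one, and its target has not changed. The node $v$ was strictly below its previous position, so $v$ was full and remains full. This proves the claim.

Let $T^*$ be the set of nodes that are full and have only full ancestors. By the claim, the blocks with target in $T^*$ are exactly those stored in $T^*$ or in the stash. Hence $S=X(T^*)-Z|T^*|$. For any connected $T$ containing $o$, the blocks with target in $T$ are stored in $T$ or in the stash, so $S\ge X(T)-Z|T|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:numbers}]
With $\varepsilon=2-r$, expanding \eqref{e:chi} gives
\begin{gather*}
a_1=\frac\varepsilon2,\qquad a_2=\frac{\varepsilon r}2+\frac{\varepsilon^2}8,\qquad
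a_3=\frac{\varepsilon r^2}2+\frac{\varepsilon^2r}4+\frac{\varepsilon^3}{16},\\
a_4=\frac{\varepsilon r^3}2+\frac{3\varepsilon^2r^2}8+\frac{3\varepsilon^3r}{16}+\frac{5\varepsilon^4}{128}.
\end{gather*}
At $r=1.49$ these are at least $0.255$, $0.412$, $0.671$ and $1.099$. So $\chi_4(1.49)\ge0.7\cdot1.437>1$.

At $r=3/2$ they equal $\frac14$, $\frac{13}{32}$, $\frac{85}{128}$ and $\frac{2237}{2048}$. So
\[
\chi_4(3/2)=\frac{2893}{2048\sqrt2}<1,\qquad \sum_{k=1}^4a_k\,(3/2)^{-k}<0.76 .
\]
Each $a_kr^{-k}$ is a polynomial in $\varepsilon/r$ with positive coefficients, and hence decreases in $r$. Thus $q_r(r)>0$ on $[1.5,2]$. By \eqref{e:chiprime}, $\chi_4$ decreases on this interval and stays below $1$.

For $r\in[1.49,1.5]$ we have $\varepsilon\le0.51$, so $a_1\le0.255$, $a_2\le0.416$ and $a_3\le0.68$. Therefore $q_r'(1)=4-3a_1-2a_2-a_3\ge1.72$.
\end{proof}

\end{document}
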